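\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Madness, category and perfect sets}

\medskip
\textbf{Abstract}

Assuming an inaccessible cardinal, we show that a mad family can exist in a model of $ZF+DC$ in which every set of reals is Lebesgue measurable, has the Baire property and has the perfect set property. In this model, the regularity property associated with a sufficiently absolute proper forcing holds for all sets of reals exactly when the forcing adds no dominating real. For the Baire property alone, no inaccessible is needed.\footnote{Date: December 2026. Mathematics Subject Classification: 03E35, 03E15, 03E25. Keywords: mad families, Baire property, perfect set property, dominating reals, amalgamation.}
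\end{center}

\textbf{\large Introduction}

This paper is about which regularity properties, when they hold for all sets of reals, rule out mad families. (Mad families are always infinite here.) In Solovay's model [So], all sets of reals are Lebesgue measurable and have the Baire and perfect set properties. Answering a question of Mathias [Ma], T\"ornquist [To] proved that this model has no mad families; see also [NN] and [HwSh1090]. The Ramsey property for all sets is enough to exclude mad families. This was shown by Schrittesser and T\"ornquist [ST1] under a uniformization hypothesis, which He, Luo and Zhang [HLZ] have since removed.

In the opposite direction, Horowitz and Shelah [HwSh1113] used an inaccessible to get a model of $ZF+DC$ with a mad family in which all sets are $\mathbb Q$-measurable whenever $\mathbb Q$ is sufficiently absolute and $\omega^\omega$-bounding. This covers Lebesgue measurability, for which another proof is given by Larson and Zapletal [LZ, Example 14.3.6]. It covers neither Cohen nor Miller forcing, and the perfect set property fails in the model of [HwSh1113]. For forcing notions that add unbounded reals there are results at low projective levels: coanalytic mad families can coexist with Hechler reals [BK] and with Laver reals [ST2].

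Our main result, Theorem 18, replaces ``$\omega^\omega$-bounding'' by ``adding no dominating real'' and obtains the perfect set property in the same model. Thus the three regularity properties in Solovay's theorem, even taken together, do not rule out mad families. The inaccessible is necessary, and the restriction on dominating reals is exact for our model. We do not settle whether some other model has a mad family while all sets are Laver measurable. We also show that a mad family together with the Baire property for all sets is consistent relative to $ZFC$ alone (Theorem 24), and we strengthen the answer given in [HwSh1113] to a question of Enayat (Theorem 26).

We force over the L\'evy collapse with a $\sigma$-closed order $AP$. A condition consists of an analytic almost disjoint family and countably many locally finite graphs on $\omega$, and it promises that sets added later have finite chromatic number in these graphs. The main point is that later graphs must also respect the earlier promises. This lets one condition control all extensions without dominating reals (Claim 7), while perfectly many of its extensions can still be amalgamated (Claim 9).

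Remark: The idea of amalgamating by letting generic sets take turns, each staying empty while another is being built, comes from [HwSh1113, Claim 7]. The scheme of forcing over the L\'evy collapse and using amalgamation to find conditions that decide all statements over an intermediate model is that of weakly balanced forcing in [LZ].

\bigskip
\textbf{\large The main result}

\textbf{Hypothesis 1: }In this section $\kappa$ is inaccessible in $V$, and we work in a generic extension $W$ of $V$ by $Col(\omega,<\kappa)$. A forcing is \emph{small} if it has size $<\kappa$. An \emph{intermediate model} is a model $M\subseteq W$ that is a generic extension of $V$ by a small forcing. Generic filters over intermediate models are always taken from $W$. We write $q\leq p$ when $q$ is stronger than $p$. Reals are elements of $2^\omega$, and other uncountable Polish spaces are identified with $2^\omega$ by Borel isomorphisms when convenient.

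We use the following standard consequences of the factorization and homogeneity of the L\'evy collapse ([So]; see also [Je, Chapter 26]).

\textbf{Fact 2: }Every $\omega$-sequence of ordinals lies in an intermediate model. Let $M$ be an intermediate model and $\psi$ a formula with parameters in $M$.

a. $M[x]$ is an intermediate model for every real $x$.

b. $M$ has countably many reals. If $\mathbb Q\in M$ is small, then $M$ has countably many subsets of $\mathbb Q$, so every condition belongs to an $M$-generic filter.

c. If $W\models\psi(c)$ for some real $c$, then there are a small $\mathbb Q\in M$ and a $\mathbb Q$-name $\dot c\in M$ such that $W\models\psi(\dot c[g])$ for every $M$-generic $g\subseteq\mathbb Q$.

d. If $\mathbb Q\in M$ is small and $\dot c\in M$ is a $\mathbb Q$-name for a real, then for densely many $r\in\mathbb Q$ the truth value of $\psi(\dot c[g])$ in $W$ is the same for all $M$-generic $g\ni r$.

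e. The set of reals defined by $\psi$ in $W$ is Lebesgue measurable and has the Baire property. $\square$

\textbf{Definition 3: }a. A \emph{graph} is a set $\Gamma\subseteq[\omega]^2$ in which every number has finitely many neighbours.

b. For $S\subseteq\omega$, $\chi_\Gamma(S)$ is the chromatic number of the restriction of $\Gamma$ to $S$. By compactness it is the supremum of the numbers $\chi_\Gamma(S\cap n)$, so it is absolute.

c. An edge $\{m,n\}$ with $m<n$ \emph{crosses} $S$ if $[m,n]\cap S\neq\emptyset$.

d. For $f\in\omega^\omega$, an infinite set $\{e_0<e_1<\dots\}\subseteq\omega$ is \emph{$f$-sparse} if $f(e_i)<e_{i+1}$ for all but finitely many $i$.

\textbf{Definition 4: }a. $AP$ is the set of pairs $p=(\A_p,\G_p)$ such that:

1. $\A_p\subseteq[\omega]^\omega$ is an infinite analytic almost disjoint family.

2. $\G_p$ is a nonempty countable set of graphs, closed under finite unions.

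b. For $p\in AP$, let $J_p=\{S\subseteq\omega:\chi_\Gamma(S)$ is finite for all $\Gamma\in\G_p\}$. This family contains the finite sets and is closed under subsets and finite unions.

c. $q\leq p$ iff:

1. $\A_p\subseteq\A_q$, and every member of $\G_p$ is included in a member of $\G_q$. (Hence $J_q\subseteq J_p$.)

2. There is a countable $\mathcal S\subseteq J_p$ such that every member of $\A_q\setminus\A_p$ is included in a member of $\mathcal S$.

3. For every $\Gamma\in\G_q$ there are $\Delta\in\G_p$ and $S\in J_p$ such that every edge of $\Gamma\setminus\Delta$ crosses $S$.

d. For a countable set $\mathcal K$ of graphs, $p+\mathcal K$ is the condition consisting of $\A_p$ and the closure of $\G_p\cup\mathcal K$ under finite unions.

\textbf{Observation 5: }a. $(AP,\leq)$ is a $\sigma$-closed preorder.

b. For every $p$ there is $f\in\omega^\omega$ such that, for every $f$-sparse $E$ and every $\Gamma\in\G_p$, a cofinite subset of $E$ spans no edge of $\Gamma$. In particular, all $f$-sparse sets are in $J_p$.

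c. If $S\in J_p$ and all edges of all members of $\mathcal K$ cross $S$, then $p+\mathcal K\leq p$.

\textbf{Proof: }a. Let $r\leq q\leq p$. Clauses 1 and 2 of $r\leq p$ follow from $J_q\subseteq J_p$. Given $\Gamma\in\G_r$, take witnesses $\Delta\in\G_q$ and $S\in J_q$ for clause 3, and then witnesses $\Delta'\in\G_p$ and $S'\in J_p$ for $\Delta$. Every edge of $\Gamma\setminus\Delta'$ crosses $S\cup S'\in J_p$.

Given a decreasing sequence $(p_n)$, let $q$ consist of $\bigcup_n\A_{p_n}$ and the closure of $\bigcup_n\G_{p_n}$ under finite unions. Fix $n$. Clause 2 of $q\leq p_n$ is witnessed by the union of the witnesses for $p_m\leq p_n$, $m\geq n$. Clause 3 holds because every member of $\G_q$ is included in a member of $\G_{p_m}$ for some $m\geq n$.

b. Choose $f$ so that for each $\Gamma\in\G_p$ and all large $n$, every $\Gamma$-neighbour of $n$ is at most $f(n)$.

c. This is immediate from the definition. $\square$

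\textbf{Definition 6: }Let $M$ be an intermediate model and $p\in AP$.

a. $p$ is \emph{based on} $M$ if $\A_p$ has an analytic code in $M$ and $\G_p\in M$. We do not require $\G_p$ to be countable in $M$. Such a $p$ is definable in $W$ from parameters in $M$.

b. $p$ \emph{guards} $M$ if it is based on $M$ and, for every $S\in J_p$ and every strictly increasing sequence $(m_l:l<\omega)\in M$ of natural numbers, $S\cap[m_l,m_{l+1})=\emptyset$ for some $l$.

\textbf{Claim 7: }Suppose that $p$ is based on $M$ and $\G_p$ is countable in $M$. There is $p^*\leq p$, based on $M$, that guards every intermediate model $M'\supseteq M$ containing no dominating real over $M$.

\textbf{Proof: }The function in Observation 5(b) can be found in $M$, so there is an infinite $E=\{e_0<e_1<\dots\}\in J_p\cap M$. Let $C_i=[e_i,e_{i+1})$. For a nondecreasing $h\in\omega^\omega$, let $\Gamma^h$ join every point of $C_i$ to every point of $C_j$ whenever $i<j\leq h(i)$. This is a graph, and all its edges cross $E$. Put
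\[p^*=p+\{\Gamma^h:h\in\omega^\omega\cap M\text{ is nondecreasing}\}.\]
By Fact 2(b) and Observation 5(c), $p^*$ is a condition below $p$. It is based on $M$.

Let $(m_l:l<\omega)\in M'$ be strictly increasing, and suppose that $S$ meets every $[m_l,m_{l+1})$. In $M'$, choose $d(n)>n$ so large that $\bigcup_{n\leq i<d(n)}C_i$ includes $n$ of these intervals, no two of which meet the same $C_i$. Then $S$ meets at least $n$ of the sets $C_i$ with $n\leq i<d(n)$. As $d$ is not dominating over $M$, some nondecreasing $h\in M$ satisfies $h(n)\geq d(n)$ for infinitely many $n$. For each such $n$, the set $S$ includes a $\Gamma^h$-clique of size $n$. Hence $S\notin J_{p^*}$. $\square$

The next definition lists an extension of $p$ together with its witnesses and a spare real $y$. From here to the end of Claim 9, the index $k$ ranges over the positive integers.

\textbf{Definition 8: }For $p\in AP$, a \emph{$p$-code} is a sequence $c=(\alpha,y,(\Gamma_k,\Delta_k,S_k)_k)$ such that:

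a. $\alpha$ and $y$ are reals, and $(\Gamma_k)$ is a $\subseteq$-increasing sequence of graphs.

b. $q(c)=(\A,\{\Gamma_k:k\geq1\})$ is a condition below $p$, where $\A$ is the section at $\alpha$ of a fixed universal $\Sigma^1_1$ set.

c. $(S_k)$ is a $\subseteq$-increasing sequence in $J_p$, and every member of $\A\setminus\A_p$ is included in some $S_k$.

d. $\Delta_k\in\G_p$, and every edge of $\Gamma_k\setminus\Delta_k$ crosses $S_k$.

We regard $p$-codes as reals. For every $q\leq p$ and every real $y$ there is a $p$-code $c$ with second entry $y$ and $q(c)\leq q$: take $\A=\A_q$, and let $(\Gamma_k)$ be increasing and cofinal in $(\G_q,\subseteq)$.

\textbf{Claim 9 (perfect amalgamation): }Suppose that $p$ guards $M$, that $\mathbb Q\in M$ is small, and that $r^0,r^1\in\mathbb Q$. Let $\dot c=(\dot\alpha,\dot y,(\dot\Gamma_k,\dot\Delta_k,\dot S_k)_k)\in M$ be a $\mathbb Q$-name such that $\dot c[g]$ is a $p$-code for every $M$-generic $g$. Then there are $q\in AP$ and $M$-generic filters $g_z\subseteq\mathbb Q$ $(z\in2^\omega)$ such that:

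a. $r^{z(0)}\in g_z$ for all $z$.

b. $q\leq q(\dot c[g_z])$ for all $z$.

c. If $\dot y[g]\notin M$ for every $M$-generic $g$, then $\{\dot y[g_z]:z\in2^\omega\}$ includes a perfect set.

\textbf{Proof: }A \emph{pattern} is a sequence $w=(y^w,(\Gamma^w_k,S^w_k)_k)$ with $y^w\in2^\omega$, $\Gamma_k^w\subseteq[\omega]^2$ and $S_k^w\subseteq\omega$. Its restriction to $m$ is the finite object
\[w\res m=\big(y^w\res m,\ (\Gamma^w_k\cap[m]^2,\ S^w_k\cap m)_{k<m}\big).\]
Let $\dot w$ name the pattern $(\dot y,(\dot\Gamma_k,\dot S_k)_k)$. A pattern $w\in M$ is a \emph{limit} of $r\in\mathbb Q$ if for every $m$ some extension of $r$ forces $\dot w\res m=w\res m$.

Subclaim 1: For all $r\in\mathbb Q$ and all $k$, there is a limit $w$ of $r$ with $S^w_k$ finite.

Proof: There is an $n$ such that, for every $m>n$, some extension of $r$ forces $\dot S_k\cap[n,m)=\emptyset$. Otherwise we could build in $M$ a strictly increasing sequence $(m_l)$ such that $r$ forces $\dot S_k$ to meet every $[m_l,m_{l+1})$. Since $\dot S_k[g]\in J_p$ for an $M$-generic $g\ni r$, this would contradict that $p$ guards $M$.

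Consider the finite objects $u$ such that, for some $m$, an extension of $r$ forces both $\dot w\res m=u$ and $\dot S_k\cap[n,m)=\emptyset$. Under restriction they form an infinite finitely branching tree in $M$. A branch in $M$ gives a limit $w$ of $r$ with $S^w_k\subseteq n$. This proves the subclaim.

We now construct the filters. List the dense open subsets of $\mathbb Q$ in $M$ as $(D_k)_k$, and list $\G_p$ as $(\Lambda_i:i<\omega)$. List the nonempty finite binary sequences as $(s_j:j<\omega)$, first by length and then lexicographically. We choose numbers $0=n_0<n_1<\dots$, conditions $r_s$ and patterns $w_s$. At step $j$ the number $n_j$ is known. Let $s=s_j$ and $k=|s|$, and let $t=s\res(k-1)$ if $k>1$.

1. If $k=1$, let $r=r^{s(0)}$. If $k>1$, choose $r\leq r_t$ forcing $\dot w\res n_j=w_t\res n_j$.

2. Choose $r_s\leq r$ in $D_k$ that decides the finite set of $\dot\Gamma_k$-neighbours of the numbers $\leq n_j$. Call the decided value $F_s$. If $k>1$ and the assumption of (c) holds, arrange also that $r_s\Vdash\dot y(l_s)\neq y^{w_t}(l_s)$ for some number $l_s$. This is possible because $y^{w_t}\in M$.

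3. By Subclaim 1, choose a limit $w_s$ of $r_s$ with $S_k^{w_s}$ finite.

4. Choose $n_{j+1}>n_j$ above all elements of $F_s\cup S_k^{w_s}$, above $l_s$ if it is defined, and above all $\Lambda_i$-neighbours of the numbers $\leq n_j$ for all $i\leq j$.

We call $I_{s_j}=[n_j,n_{j+1})$ the \emph{window} of $s_j$. For $z\in2^\omega$, the conditions $r_{z\res k}$ generate an $M$-generic filter $g_z$, and (a) holds. Write
\[\dot c[g_z]=(\alpha^z,y^z,(\Gamma^z_k,\Delta^z_k,S^z_k)_k),\qquad q^z=q(\dot c[g_z]),\]
\[\A^z=\A_{q^z},\qquad U^z=\bigcup_kI_{z\res k}.\]
Note that $U^z\cap U^{z'}$ is finite when $z\neq z'$.

A value decided by all conditions in $D_k$ depends only on $z\res k$. Therefore $\alpha^z$ and $y^z$ are continuous functions of $z$. For the same reason, for fixed $k$, $n$ and $\Delta\in\G_p$, each of the following takes only finitely many values as $z$ varies: the graph $\Delta^z_k$ (recall that $\G_p\in M$), the number $\chi_\Delta(S^z_k)$, and the set of $\Gamma^z_k$-neighbours of $n$.

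Subclaim 2: Let $k<|t|$.

a. For $z\supset t$, the sets $S^z_k\cap I_t$ and $\Gamma^z_k\cap[I_t]^2$ do not depend on $z$.

b. For $z\not\supset t$, we have $S^z_k\cap I_t=\emptyset$. In particular, $S^z_k\subseteq^*U^z$ for all $z$.

Proof: Let $l\geq1$ and $m=\min I_{z\res(l+1)}$, so $m>l$. By clause 1, $\dot w[g_z]\res m=w_{z\res l}\res m$. Taking $l=|t|$ gives (a). By clause 4, it also follows that $S^z_l$ misses every window lying strictly between $I_{z\res l}$ and $I_{z\res(l+1)}$. In (b), $I_t$ is such a window for some $l\geq k$, and $S^z_k\subseteq S^z_l$. This proves the subclaim.

Now put
\[\A=\bigcup_z\A^z,\qquad\Gamma_k=\bigcup_z\Gamma^z_k,\qquad T_k=\bigcup_zS^z_k,\qquad B=\{n_j:j<\omega\},\]
and let $q=(\A,\{\Gamma_k:k\geq1\})$.

Subclaim 3: $q\in AP$.

Proof: By the remarks before Subclaim 2, $\A$ is analytic and each $\Gamma_k$ is locally finite. The sequence $(\Gamma_k)$ is increasing. Suppose that $a,a'\in\A$ do not lie in a common $\A^z$. Then $a\in\A^z\setminus\A_p$ and $a'\in\A^{z'}\setminus\A_p$ for some $z\neq z'$. By Subclaim 2(b), $a\subseteq^*U^z$ and $a'\subseteq^*U^{z'}$, so $a\cap a'$ is finite.

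Subclaim 4: $B$ and all the sets $T_k$ are in $J_p$.

Proof: Fix $\Delta\in\G_p$. By clause 4, all but finitely many edges of $\Delta$ lie within one window or join two consecutive windows. Hence $\chi_\Delta(T)$ is finite whenever the numbers $\chi_\Delta(T\cap I_t)$ are bounded, since we can use two disjoint sets of colours on alternate windows. This applies to $B$, which has one point in each window. It also applies to $T_k$. Indeed, for $|t|>k$ and any $z\supset t$, Subclaim 2 gives $T_k\cap I_t=S^z_k\cap I_t$, and $\chi_\Delta(S^z_k)$ is bounded as $z$ varies.

Subclaim 5: For every $z$, the set $B$ and all the sets $T_k\setminus U^z$ are in $J_{q^z}$.

Proof: Fix $l\geq1$. By clauses 2 and 4:

$(*)$ If $i\geq l$, then no edge of $\Gamma^z_l$ joins a number $\leq\min I_{z\res i}$ to a number $>\max I_{z\res i}$.

Let $\{m,n\}\in\Gamma^z_l$, where $m<n$ are outside $U^z$ and above all windows $I_t$ with $|t|\leq l$. By $(*)$, $[m,n]$ is disjoint from $U^z$. By Subclaim 2(b), the edge does not cross $S^z_l$, so it belongs to $\Delta^z_l\in\G_p$. It follows that $\chi_{\Gamma^z_l}(T\setminus U^z)$ is finite for every $T\in J_p$. By Subclaim 4, this handles $T_k\setminus U^z$ and $B\setminus U^z$. Finally, $B\cap U^z=\{\min I_{z\res i}:i\geq1\}$, and by $(*)$ a cofinite subset of this set spans no edge of $\Gamma^z_l$.

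Subclaim 6: $q\leq q^z$ for every $z$.

Proof: We check Definition 4(c). Clause 1 is clear. If $a\in\A\setminus\A^z$, then $a\subseteq S^{z'}_k$ for some $k$ and some $z'\neq z$. So $a\cap U^z$ is finite, and $a\subseteq m\cup(T_k\setminus U^z)$ for some $m$. There are countably many sets of this form, and they are in $J_{q^z}$. This gives clause 2.

For clause 3, fix $k$. There are only finitely many graphs $\Delta^{z'}_k$, and $q^z\leq p$, so all of them are included in $\Gamma^z_l$ for some $l\geq k$. By Subclaim 5,
\[S=B\cup(T_k\setminus U^z)\cup\bigcup_{|t|\leq k}I_t\ \in\ J_{q^z}.\]
Suppose that some $e\in\Gamma_k\setminus\Gamma^z_l$ does not cross $S$, and choose $z'$ with $e\in\Gamma^{z'}_k$. Since $e$ does not cross $B$, it lies within one window $I_t$, and necessarily $|t|>k$. Since $e\notin\Delta^{z'}_k$, it crosses $S^{z'}_k$ at a point of $I_t$. Thus $t\subset z'$ by Subclaim 2(b). That point is in $T_k$ but not in $S$, so it is in $U^z$, and hence $t\subset z$. Now Subclaim 2(a) gives $e\in\Gamma^z_k\subseteq\Gamma^z_l$, a contradiction.

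This proves (b). For (c), let $t$ be nonempty, let $z\supset t^\frown0$ and $z'\supset t^\frown1$, and put $l=l_{t^\frown0}$. Then $l<\min I_{t^\frown1}$, so clauses 1 and 2 give $y^z(l)\neq y^{w_t}(l)=y^{z'}(l)$. Hence the continuous map $z\mapsto y^z$ is injective on $\{z:z(0)=0\}$. $\square$

\textbf{Definition 10: }Let $H\subseteq AP$ be generic over $W$, and let $\A_H=\bigcup_{p\in H}\A_p$. Let $N$ be the class of sets that are hereditarily definable in $W[H]$ from $H$ and an $\omega$-sequence of ordinals.

As in [So], $N\models ZF+DC$. By Observation 5(a), the models $W$, $W[H]$ and $N$ have the same $\omega$-sequences of ordinals, and in particular the same reals. Every set of reals in $N$ has the form $\{x:W[H]\models\varphi(x,\sigma,H)\}$ for a formula $\varphi$ and an $\omega$-sequence of ordinals $\sigma\in W$. We call the corresponding $AP$-name $\dot X$ a \emph{$\sigma$-definable name}. As $AP$ is definable without parameters, the relations $q\Vdash x\in\dot X$ and $q\Vdash x\notin\dot X$ are definable in $W$ from $\sigma$.

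\textbf{Claim 11: }$\A_H$ is a mad family in $N$.

\textbf{Proof: }Clearly $\A_H$ is an infinite almost disjoint family in $N$. Suppose that $b\in[\omega]^\omega$ is almost disjoint from all members of $\A_p$. By Observation 5(b), $b$ has an infinite subset $a\in J_p$, and then $(\A_p\cup\{a\},\G_p)\leq p$. Maximality follows by genericity. $\square$

\textbf{Claim 12: }Suppose that $p$ guards $M$, that $\sigma\in M$, and that $\dot X$ is a $\sigma$-definable name.

a. For every real $x\in M$, $p$ decides whether $x\in\dot X$.

b. Either $p\Vdash\dot X\subseteq M$, or some $q\leq p$ forces that $\dot X$ includes a perfect set.

\textbf{Proof: }a. Otherwise there are $p$-codes $c_0,c_1$ with $q(c_0)\Vdash x\in\dot X$ and $q(c_1)\Vdash x\notin\dot X$. These properties of $c_0$ and $c_1$, including being $p$-codes, are expressible in $W$ with parameters in $M$. By Fact 2(c), for $i=0,1$ there are a small $\mathbb Q_i\in M$ and a name $\dot c_i\in M$ all of whose generic values have the respective property. Let $\mathbb Q$ be the disjoint sum of $\mathbb Q_0$ and $\mathbb Q_1$, let $\dot c$ equal $\dot c_i$ on $\mathbb Q_i$, and pick $r^i\in\mathbb Q_i$. Claim 9 gives a condition that forces both $x\in\dot X$ and $x\notin\dot X$.

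b. If the first alternative fails, there is a $p$-code $c$ whose second entry $y$ satisfies $y\notin2^\omega\cap M$ and $q(c)\Vdash y\in\dot X$. Apply Fact 2(c) to this property of $c$, and then Claim 9. The resulting $q\leq p$ forces every $\dot y[g_z]$ into $\dot X$, and the set of these reals includes a perfect set. $\square$

\textbf{Theorem 13: }Let $X\in N$ be a set of reals and let $v$ be a real. There are an intermediate model $M\ni v$ and a set $Y$, definable in $W$ from parameters in $M$, such that
\[x\in X\iff x\in Y\]
for every real $x$ for which $M[x]$ contains no dominating real over $M$.

\textbf{Proof: }Let $\dot X$ be a $\sigma$-definable name for $X$, and let $p\in AP$ be arbitrary. Choose $M$ containing $\sigma$, $v$, a code for $\A_p$ and an enumeration of $\G_p$. Let $p^*\leq p$ be as in Claim 7, and let $Y=\{x:p^*\Vdash x\in\dot X\}$. If $M[x]$ contains no dominating real over $M$, then $p^*$ guards $M[x]$. By Claim 12(a) applied to $M[x]$, $p^*$ decides whether $x\in\dot X$. Thus $p^*$ forces that $M$ and $Y$ are as required, and the theorem follows by genericity. $\square$

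Theorem 13 is what Solovay's argument needs for a forcing that adds no dominating real, and it assumes nothing else about the forcing. In particular it covers the $\omega^\omega$-bounding case treated in [HwSh1113]. We next show that dominating reals are a real obstruction in $N$.

\textbf{Claim 14: }a. There is $\mathcal X\subseteq[\omega]^\omega$ in $N$ with the following property. If $\mathcal D\subseteq[\omega]^\omega$ is in $W$ and contains an $f$-sparse set for every $f$, then $\mathcal D$ meets both $\mathcal X$ and its complement.

b. There is $X^*\subseteq\omega^\omega$ in $N$ such that every dominating family in $W$ meets both $X^*$ and its complement.

\textbf{Proof: }a. For $E=\{e_0<e_1<\dots\}$, let $\Pi(E)$ be the graph with edges $\{e_i,e_{i+1}\}$. Let $\mathcal X$ be the set of $E$ such that $\Pi(E)$ is included in a member of $\bigcup_{p\in H}\G_p$. Given $p$ and $\mathcal D$, take $f$ as in Observation 5(b) and an $f$-sparse $E\in\mathcal D$. By genericity, it suffices to show that $p$ does not decide whether $E\in\mathcal X$.

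By Observation 5(c), $p+\{\Pi(E)\}$ is below $p$, and it forces $E\in\mathcal X$. Now let $C_i=[e_{2i},e_{2i+2})$, and let $\Gamma$ join every point of $C_i$ to every point of $C_j$ whenever $i<j\leq2i$. Again $q=p+\{\Gamma\}$ is below $p$. Suppose that $q$ does not force $E\notin\mathcal X$. Then $\Pi(E)$ is included in a member of $\G_r$ for some $r\leq q$. So there are $\Delta\in\G_p$ and $S\in J_q$ such that every edge of $\Pi(E)\setminus(\Delta\cup\Gamma)$ crosses $S$. For large $i$, the edge $\{e_{2i},e_{2i+1}\}$ is in neither $\Delta$ nor $\Gamma$, so $S$ meets $C_i$. Then $S$ includes arbitrarily large $\Gamma$-cliques, contradicting $S\in J_q$.

b. For $x\in\omega^\omega$, define $E(x)$ by $e_0=0$ and $e_{i+1}=e_i+x(e_i)+1$. If $f\leq^*x$, then $E(x)$ is $f$-sparse. Let $X^*=\{x:E(x)\in\mathcal X\}$. $\square$

We state the general regularity result in the language of idealized forcing ([Za], [Kh]).

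\textbf{Definition 15: }Let $I$ be a $\sigma$-ideal of Borel sets of reals, and let $\mathbb P_I$ be the set of Borel sets not in $I$, ordered by inclusion.

a. A set $X$ is \emph{$\mathbb P_I$-measurable} if every $B\in\mathbb P_I$ has a subset $C\in\mathbb P_I$ with $C\subseteq X$ or $C\cap X=\emptyset$.

b. $\mathbb P_I$ is a \emph{sufficiently absolute proper forcing} if there is a real $v$ such that the set of Borel codes of members of $I$ is $\Delta^1_2(v)$, and the forcing given by this definition is proper in $W$ and in every intermediate model containing $v$.

Cohen, random, Sacks, Miller, Laver and Hechler forcing all have this form. By Shoenfield absoluteness, the models in (b) agree about membership in $I$.

\textbf{Fact 16 ([Za, Sections 2.1--2.3]): }a. $\mathbb P_I$ adds a real such that the generic filter consists of the ground model conditions containing that real.

b. If $\mathbb P_I$ is proper, $K$ is a countable elementary submodel of a large $H(\lambda)$ with $I\in K$, and $B\in\mathbb P_I\cap K$, then the set
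\[B\cap\bigcap\Big\{\bigcup(D\cap K):D\in K\text{ is dense in }\mathbb P_I\Big\}\]
of $K$-generic points of $B$ is not in $I$.

c. If $\mathbb P_I$ is proper, every real in the extension is the image of the generic real under a ground model Borel function. Hence some condition forces that a dominating real is added iff there are $B\in\mathbb P_I$ and a Borel $h:B\to\omega^\omega$ such that

$(**)$ $\{x\in B:f\not\leq^*h(x)\}\in I$ for every $f\in\omega^\omega$. $\square$

We say that $\mathbb P_I$ \emph{adds no dominating real} if there is no such pair $(B,h)$. This has the same meaning in $W$ and in $N$. The next observation is standard.

\textbf{Observation 17: }Let $\mathbb P_I$ and $v$ be as in Definition 15(b), and let $M\ni v$ be an intermediate model.

a. If $\mathbb P_I$ adds no dominating real in $W$, the same holds in $M$.

b. For $B\in\mathbb P_I^M$, the set $Gen(M,B)$ of points of $B$ that are $\mathbb P_I^M$-generic over $M$ is Borel and is not in $I$.

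\textbf{Proof: }a. The statement $(**)$ is $\Pi^1_2$ in $v$ and codes for $B$ and $h$, so it passes from $M$ to $W$.

b. $Gen(M,B)$ is the intersection of $B$ with the sets $\bigcup D$, where $D\in M$ is dense in $\mathbb P_I^M$. Let $\mathbb Q\in M$ be a small forcing that makes $\mathcal P(\mathbb P_I)^M$ countable, and let $\dot e$ name the Borel code for this intersection obtained from the generic enumeration. Suppose that $Gen(M,B)\in I$. By Shoenfield absoluteness, $\mathbb Q$ forces over $M$ that $\dot e$ satisfies the $\Sigma^1_2(v)$ definition of $I$.

Work in $M$. Take a countable $K\prec H(\lambda)$ containing these objects, its transitive collapse $\bar K$, and a filter $g$ generic over $\bar K$ for the image of $\mathbb Q$. In $\bar K[g]$, the image of $\dot e$ is interpreted as a code for the set of $K$-generic points of $B$, and this code satisfies the $\Sigma^1_2(v)$ definition of $I$. By upward absoluteness it does so in $M$, contradicting Fact 16(b). $\square$

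\textbf{Theorem 18: }$N$ satisfies $ZF+DC$ and the following statements.

a. There is a mad family.

b. Every set of reals is Lebesgue measurable and has the Baire property.

c. Every uncountable set of reals includes a perfect set.

Moreover:

d. If $\mathbb P_I$ is a sufficiently absolute proper forcing, then all sets of reals in $N$ are $\mathbb P_I$-measurable if and only if $\mathbb P_I$ adds no dominating real.

\textbf{Proof: }Clause (a) is Claim 11. The regularity properties in (b)--(d) are witnessed by reals, so it suffices to verify them in $W[H]$. Let $X\in N$ be a set of reals.

b. Take $M$ and $Y$ as in Theorem 13. Neither random nor Cohen forcing adds a dominating real. Hence $X$ and $Y$ agree on the random reals over $M$, which form a conull set, and on the Cohen reals over $M$, which form a comeager set. Now apply Fact 2(e) to $Y$.

c. Let $\dot X$ be a $\sigma$-definable name for $X$. By Claim 7, the conditions that guard some intermediate model containing $\sigma$ are dense. By Claim 12(b) and Fact 2(b), each of them has an extension forcing that $\dot X$ is countable or includes a perfect set.

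d. Suppose that $\mathbb P_I$ adds no dominating real, and let $B\in\mathbb P_I$. Take $M$ and $Y$ as in Theorem 13, with $M$ containing a code for $B$ and the parameter of $I$. By Fact 2(d), there is $C\subseteq B$ in $\mathbb P_I^M$ such that $Gen(M,C)$ is included in $Y$ or disjoint from $Y$. By Observation 17, $Gen(M,C)\in\mathbb P_I$, and $X$ agrees with $Y$ on this set. So $X$ is $\mathbb P_I$-measurable.

Conversely, suppose that $(B,h)$ satisfies $(**)$. For every $C\subseteq B$ in $\mathbb P_I$, the image $h[C]$ is a dominating family. By Claim 14(b), $h^{-1}[X^*]$ is not $\mathbb P_I$-measurable. $\square$

\textbf{Corollary 19: }Let $T$ be the theory $ZF+DC+{}$``every set of reals is Lebesgue measurable and has the Baire and perfect set properties''.

a. $T+{}$``there is a mad family'' is equiconsistent with $ZFC+{}$``there is an inaccessible cardinal''.

b. If $T$ is consistent, it proves neither that all sets are Ramsey nor that all sets are Laver measurable.

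\textbf{Proof: }By [Sh176], $T$ implies that $\omega_1$ is inaccessible in $L$. Together with Theorem 18, this gives (a). For (b), apply Claim 14(a) to the sets $[b]^\omega$, and Claim 14(b) to the sets of branches of Laver trees. $\square$

By [HLZ], no model of $ZF+DC$ with a mad family can have all sets measurable for Mathias forcing. Our method leaves the following open.

\textbf{Question 20: }Is a mad family consistent with $ZF+DC+{}$``all sets of reals are Laver measurable''? What about Hechler measurability?

\bigskip
\textbf{\large On the Baire property without an inaccessible}

We now show that the model built in [Sh176] for the Baire property, when constructed over $L$, contains a mad family. The coding in the next claim is a familiar device from the theory of almost disjoint refinements (see [BV]). The use of splitting properties to assemble a mad family from definable pieces goes back to [BK] and [BR].

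\textbf{Claim 21 $(ZF)$: }Suppose that $(Y^\xi_t:t\in2^{<\omega})$, for $\xi<\lambda$, is a well-ordered sequence of partitions of $\omega$, and that every infinite $b\subseteq\omega$ meets all pieces of one of them. Then there is a mad family.

\textbf{Proof: }Identify sets with their characteristic functions. If $b$ meets all pieces of the $\xi$th partition, let
\[a_\xi(b)=\{\min(b\cap Y^\xi_{b\res n}):n<\omega\}.\]
This is an infinite subset of $b$. If $b\neq b'$, then $a_\xi(b)\cap a_\xi(b')$ is finite, because $b$ and $b'$ have only finitely many common initial segments.

Start with a partition of $\omega$ into infinitely many infinite sets. At stage $\xi<\lambda$, add $a_\xi(b)$ for every $b$ that meets all pieces of the $\xi$th partition and is almost disjoint from all sets present before that stage. The resulting family is infinite and almost disjoint. Given an infinite $b$, choose $\xi$ such that $a_\xi(b)$ is defined. Either $b$ has infinite intersection with a set present before stage $\xi$, or $a_\xi(b)$ is added. $\square$

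\textbf{Fact 22 ([Sh176, Section 7]): }Assume $CH$. There is a ccc forcing $\mathbb P$, the union of an increasing $\omega_1$-sequence of sweet complete subforcings, which forces that every set of reals definable from reals and ordinals has the Baire property. $\square$

We need only the following part of the definition of sweetness ([Sh176, Definition 7.2]; see also [RoSh856]). A sweet forcing has a dense subset $D$ with equivalence relations $E_n$ $(n<\omega)$ such that:

1. Each $E_n$ has countably many classes.

2. Any two members of an $E_n$-class have a common extension in that class.

3. If $p\in D$ and $p_n\mathrel{E_n}p$ for all $n$, then the conditions $p_n$ have a common extension.

The next claim is an analogue of a preservation property of Hechler forcing due to Baumgartner and Dordal [BD].

\textbf{Claim 23: }Let $\mathbb Q$ be sweet and let $\dot b$ be a $\mathbb Q$-name for an infinite subset of $\omega$. There is a ground model partition $(Y_t:t\in2^{<\omega})$ of $\omega$ such that $\dot b$ is forced to meet every $Y_t$.

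\textbf{Proof: }For each class $C$ of each $E_n$, let $Z_C$ be the set of $m$ such that no member of $C$ forces $m\notin\dot b$. There are countably many such sets, so we can choose a partition each of whose pieces meets every infinite $Z_C$.

Suppose that $p\in D$ forces $\dot b\cap Y_t=\emptyset$, and let $C_n$ be the $E_n$-class of $p$. Then $Z_{C_n}$ is disjoint from $Y_t$, so it is finite. Choose $m_0<m_1<\dots$ with $Z_{C_n}\subseteq m_n$. By clause 2, some $p_n\in C_n$ forces $\dot b\cap[m_n,m_{n+1})=\emptyset$. By clause 3, some condition forces $\dot b\subseteq m_0$, a contradiction. $\square$

\textbf{Theorem 24: }$ZF+DC+{}$``every set of reals has the Baire property''${}+{}$``there is a mad family'' is equiconsistent with $ZFC$.

\textbf{Proof: }Force over $L$ with $\mathbb P$ from Fact 22. The $L(\mathbb R)$ of the extension satisfies $ZF+DC$, and all its sets of reals have the Baire property. By the ccc, each real is added by one of the sweet subforcings. By Claim 23, the constructible partitions of $\omega$, in their canonical well-order, satisfy the hypothesis of Claim 21 in $L(\mathbb R)$. $\square$

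\bigskip
\textbf{\large On a question of Enayat}

Enayat [En] asked whether Lebesgue measurability of all sets implies the following form of the continuum hypothesis. A negative answer was given in [HwSh1113]. We show that the answer stays negative when the Baire property is assumed as well.

\textbf{Definition 25: }$WCH$ states that every set of reals is either countable or equinumerous with $\mathbb R$.

\textbf{Theorem 26: }Relative to an inaccessible cardinal, $WCH$ is independent of $ZF+DC+{}$``every set of reals is Lebesgue measurable and has the Baire property''${}+{}$``there is a mad family''.

\textbf{Proof: }$WCH$ holds in $N$ by Theorem 18(c). For the other direction, let $AP'$ consist of the $p\in AP$ with $\A_p$ countable, and define $H'$, $\A_{H'}$ and $N'$ from $AP'$ as in Definition 10.

Observation 5 and Claims 7 and 11 hold for $AP'$ with the same proofs. So does Claim 12(a), with one additional step. If Claim 9 gives $q\in AP$ below $q^z,q^{z'}\in AP'$, then $(\A^z\cup\A^{z'},\G_q)$ is a common extension of $q^z$ and $q^{z'}$ in $AP'$. Hence Theorem 13 and Theorem 18(a),(b) hold for $N'$.

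The mad family $\A_{H'}$ is uncountable. Suppose that $N'$ has an injection from $\mathbb R$ into $\A_{H'}$. By the Baire property, it is continuous on a dense $G_\delta$ set. So some $p\in AP'$ forces $K\subseteq\A_{H'}$ for a perfect set $K\in W$. Choose $a\in K\setminus\A_p$. Then $a\in\A_r$ for some $r\leq p$, so $a\in J_p$ and $a$ is almost disjoint from all members of $\A_p$. Adding $a\setminus\{\min a\}$ to $\A_p$ therefore gives an extension of $p$ that forces $a\notin\A_{H'}$, a contradiction. $\square$

\bigskip
\textbf{\large References}

[BD] James Baumgartner and Peter Dordal, Adjoining dominating functions, J. Symbolic Logic 50 (1985), 94--101

[BK] J\"org Brendle and Yurii Khomskii, Mad families constructed from perfect almost disjoint families, J. Symbolic Logic 78 (2013), 1164--1180

[BR] J\"org Brendle and Dilip Raghavan, Bounding, splitting, and almost disjointness, Ann. Pure Appl. Logic 165 (2014), 631--651

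[BV] Bohuslav Balcar and Peter Vojt\'a\v{s}, Almost disjoint refinement of families of subsets of $N$, Proc. Amer. Math. Soc. 79 (1980), 465--470

[En] Ali Enayat, Lebesgue measurability and weak CH, MathOverflow question 72047

[HLZ] Jialiang He, Jintao Luo and Shuguo Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570

[HwSh1090] Haim Horowitz and Saharon Shelah, On the non-existence of mad families, Arch. Math. Logic 58 (2019), 325--338

[HwSh1113] Haim Horowitz and Saharon Shelah, Madness and regularity properties, arXiv:1704.08327

[Je] Thomas Jech, Set Theory, third edition, Springer, 2003

[Kh] Yurii Khomskii, Regularity Properties and Definability in the Real Number Continuum, PhD thesis, University of Amsterdam, 2012

[LZ] Paul Larson and Jind\v{r}ich Zapletal, Geometric Set Theory, Mathematical Surveys and Monographs 248, American Mathematical Society, 2020

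[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111

[NN] Itay Neeman and Zach Norwood, Happy and mad families in $L(\mathbb R)$, J. Symbolic Logic 83 (2018), 572--597

[RoSh856] Andrzej Ros{\l}anowski and Saharon Shelah, How much sweetness is there in the universe?, arXiv:math/0406612

[Sh176] Saharon Shelah, Can you take Solovay's inaccessible away?, Israel J. Math. 48 (1984), 1--47

[So] Robert M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. 92 (1970), 1--56

[ST1] David Schrittesser and Asger T\"ornquist, The Ramsey property implies no mad families, arXiv:1904.05824

[ST2] David Schrittesser and Asger T\"ornquist, The happy coexistence of mad families and Laver measurability, arXiv:2510.21374

[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. 330 (2018), 61--73

[Za] Jind\v{r}ich Zapletal, Forcing Idealized, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008

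\end{document}
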